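\documentclass[notitlepage,reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Model-free readout-error mitigation for all bounded observables without calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random bit flips before measurement turn unknown readout noise into one damping factor per Pauli operator. We show how to merge these exponentially many factors into a single number $\lambda$. Each of the $n$ qubits is paired with an idle qubit, and the two are exchanged at random. The mean of any bounded function of the measured bits can then be estimated to error $\epsilon$ from $O(\lambda^{-2}\epsilon^{-2})$ shots, with linear-time post-processing and no calibration circuits. The noise may be correlated and may change from shot to shot. The bound is optimal for independent errors. For some correlated errors the method needs a constant number of shots, whereas single-qubit gates and post-processing need $2^{\Omega(n)}$, even with the noise known exactly. A linear number of idle qubits is necessary for this gain. On multilevel systems, a variant with only single-site gates also removes correlated state-preparation errors.
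\end{abstract}

\maketitle

\section{Introduction}

Most quantum experiments end by measuring $n$ qubits and averaging a function $f$ of the resulting bit string. The function may be a parity, the indicator of an accepted set, or a nonlinear cost. Readout errors bias this average. They are commonly described by a stochastic matrix $A$, which has exponentially many parameters when the errors are correlated.

Van den Berg, Minev, and Temme~\cite{TREX} showed that no model of $A$ is needed when $f$ is a parity; see also~\cite{RShadow,BFA}. Their method, now known as TREX, applies random bit flips so that the noise multiplies each Pauli operator $Z^c$ by a factor $\lambda_c$. This factor is measured on the zero state and divided out. Error $\epsilon$ is reached with probability $1-\delta$ using
\begin{equation}\label{Eq:TREX}
32\log(4/\delta)/(\lambda_c^2\epsilon^2)
\end{equation}
shots of the circuit and equally many calibration shots. The guarantee concerns one Pauli operator at a time, while a general $f$ has $2^n$ Pauli terms with different factors. It also requires that the noise is the same during calibration and measurement, and that the zero state is exact.

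For general $f$, the standard approach is to invert $A$. Bravyi \emph{et al.}~\cite{Bravyi} obtain a sampling overhead $\Gamma^2$, where $\Gamma$ is the largest absolute column sum of $A^{-1}$, and give efficient algorithms for product and two-local Markovian noise. Other methods restrict the inversion to the observed strings~\cite{M3} or fit a tensor network~\cite{MPO}. A truncated Neumann series avoids a model when the total error probability is below one half~\cite{Neumann}. Koh \emph{et al.}~\cite{PROM} allow arbitrary correlations and feedforward, but then use a calibrated table with $2^n$ entries. A global Clifford twirl gives a single damping factor~\cite{RShadow}, at the price of entangling all qubits. Repetition codes reduce readout errors without removing them~\cite{Hicks,Czaban}. Finally, extra energy levels have been used to tell preparation errors from readout errors, either to first order with exponentially many circuits~\cite{Levels} or within local noise models~\cite{Haupt}.

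Here we extend the bound~\eqref{Eq:TREX} from Pauli operators to all bounded functions, and dispense with calibration and with stationarity of the noise. The method of Section~\ref{Sec:Method} adds one idle qubit per measured qubit and chooses at random which of the two holds the data. In Section~\ref{Sec:Derivation} we show that the noise then acts on every observable through the same factor, which is an average of the factors in~\eqref{Eq:TREX}. Section~\ref{Sec:Analysis} gives the sample complexity and two lower bounds. The second of these shows that the method can be exponentially cheaper than exact inversion of a perfectly known $A$, and that the added qubits cannot be avoided. We then remove the zero-state assumption on hardware with spare levels.

Several ingredients are borrowed. Hiding qubits in a known state at random positions is the idea of the trap code~\cite{Trap}, where a triggered trap causes an abort. Normalizing by a known quantity taken from the same data appears in~\cite{Zhao}. Signed weights that cancel undetected errors are used in~\cite{Flammia,VQED}, and samples of errors replace an error model in~\cite{Xie}. What is new, to our knowledge, is the decoding rule that makes randomly placed traps cancel arbitrary readout noise exactly, together with the bounds that follow from it.

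\section{Method}\label{Sec:Method}

Let $\rho$ be a state of $n$ qubits and let $p(y)=\bra{y}\rho\ket{y}$. Given $f:\Z_2^n\to[-1,1]$, the goal is to estimate
\[
\theta=\sum_y p(y)f(y).
\]
Basis changes are absorbed in $\rho$, and qubits on which $f$ does not depend are left out of the count $n$. Sums of bit strings are taken modulo two, $|b|$ is the Hamming weight of $b$, and $\bar b$ is its complement.

We add a second register of $n$ idle qubits in state $\ket{0}$ and call the $i$-th qubits of the two registers a pair. Strings of length $2n$ are written $(a,b)$. For $s\in\Z_2^n$, the linear involution $\pi_s$ exchanges $a_i$ and $b_i$ wherever $s_i=1$. One shot consists of the following steps.

\medskip\noindent\textbf{Protocol AcquireShot}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Draw $s\in\Z_2^n$ and $q,z\in\Z_2^{2n}$ uniformly.
\item Prepare $\rho\otimes\ket{0}\bra{0}$ and swap the pairs with $s_i=1$.
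\item Apply $X^qZ^z$ and measure all qubits, obtaining $x$.
\item Compute $(a,b)=\pi_s(x+q)$.
\item Return the string $\hat y=a+b$ and the sign $w=(-1)^{|b|}$.
\end{enumerate}

\noindent In words, whenever an idle qubit reads one, we flip its partner's bit and change the sign of the shot. The estimate is a signed average.

\medskip\noindent\textbf{Protocol 1}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Acquire $N$ shots $(\hat y_t,w_t)$.
\item Return $\hat\theta=\sum_t w_tf(\hat y_t)\big/\sum_t w_t$.
\end{enumerate}

\noindent Each shot takes $O(n)$ classical operations and one evaluation of $f$. The same data serve every $f$.

As in~\cite{TREX}, the added gates and the zero state are taken to be exact; we return to both points at the end of Section~\ref{Sec:Analysis}. Each shot uses a fresh copy of the state. The detector is an arbitrary positive operator-valued measure $\{E_x\}$ on the $2n$ qubits. It may depend on everything that happened in earlier shots, but not on the current choice of $(s,q,z)$. This allows for crosstalk, coherent errors, drift, and memory.

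\section{Derivation}\label{Sec:Derivation}

Write $A_{x,v}=\bra{v}E_x\ket{v}$. The twirled error distribution and its Pauli factors are
\[
\mu(e)=4^{-n}\sum_v A_{v+e,v},\qquad
\lambda_c=\sum_e(-1)^{\langle c,e\rangle}\mu(e),
\]
for $e,c\in\Z_2^{2n}$. The $\lambda_c$ are the factors in~\eqref{Eq:TREX}.

\begin{theorem}\label{Thm:Identity}
For every detector, state, and $u\in\Z_2^n$,
\begin{equation}\label{Eq:Identity}
\E\big[w\,\one(\hat y=u)\big]=\lambda\,p(u),
\end{equation}
where
\begin{equation}\label{Eq:Lambda}
\lambda=\sum_{v\in\Z_2^n}(-1)^{|v|}\mu(v,v)
=2^{-n}\sum_{s\in\Z_2^n}\lambda_{(s,\bar s)}.
\end{equation}
In particular, $\E[w]=\lambda$ and $\E[wf(\hat y)]=\lambda\theta$.
\end{theorem}

\begin{proof}
Averaging over $z$ dephases the state. We may therefore assume that the detector receives the basis state $v=\pi_s(y,0)+q$, with $y$ drawn from $p$. The string $v$ is uniform and independent of $(y,s)$. Hence the error $e=x+v$ has distribution $\mu$ and is independent of $(y,s)$, and
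\[
(a,b)=(y,0)+\pi_s(e).
\]
Write $e=(e',e'')$. Exchanging the two bits of a pair does not change their sum, so
\[
\hat y=y+e'+e'',
\]
whatever the value of $s$. The bit $b_i$ equals $e'_i$ if $s_i=1$ and $e''_i$ otherwise, so
\begin{equation}\label{Eq:Sign}
w=(-1)^{\langle s,e'\rangle+\langle\bar s,e''\rangle}
=(-1)^{|e''|}(-1)^{\langle s,e'+e''\rangle}.
\end{equation}
For fixed $y$ and $e$, the average of $w$ over $s$ is zero unless $e'=e''$. If $e'=e''$, then $\hat y=y$ and $w=(-1)^{|e''|}$. This proves~\eqref{Eq:Identity} with the first expression for $\lambda$. Averaging the first form in~\eqref{Eq:Sign} over $e$ and then over $s$ gives the second expression.
\end{proof}

Thus every error that changes $\hat y$ is as likely to carry a plus sign as a minus sign. The theorem does not need $A$ to be invertible. Only the single number $\lambda$ has to be nonzero.

\subsection{Alternative derivation}

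The same result can be read off in the Pauli basis. For $c\in\Z_2^n$ we have
\[
w\,(-1)^{\langle c,\hat y\rangle}=(-1)^{\langle c,a\rangle+\langle\bar c,b\rangle}.
\]
The protocol therefore measures $Z^c\otimes Z^{\bar c}$ in place of $Z^c$. Each identity factor of $Z^c$ is replaced by a $Z$ on the idle partner, which leaves the ideal expectation value unchanged. The padded operator acts on exactly one qubit of every pair. After the swaps it has index $(c+s,\overline{c+s})$, whose distribution does not depend on $c$. All Pauli operators, including the identity, are thus damped by the same average~\eqref{Eq:Lambda}. By linearity, so is every $f$.

\section{Analysis}\label{Sec:Analysis}

\subsection{Sample complexity}

Let $\lambda^{(t)}$ be the factor~\eqref{Eq:Lambda} of the detector in shot $t$, conditioned on the earlier shots, and let $\hat\lambda=N^{-1}\sum_tw_t$.

\begin{theorem}\label{Thm:Samples}
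(a) For every detector, with probability at least $1-\delta$, either $\hat\lambda=0$ or
\[
|\hat\theta-\theta|\le\frac{1}{|\hat\lambda|}\sqrt{\frac{8\log(2/\delta)}{N}}.
\]
(b) Suppose that $N^{-1}\sum_t\lambda^{(t)}\ge\lambda>0$ always holds. Then $|\hat\theta-\theta|\le\epsilon$ with probability at least $1-\delta$ whenever
\begin{equation}\label{Eq:Samples}
N\ge\frac{2(2+\epsilon)^2\log(4/\delta)}{\lambda^2\epsilon^2}.
\end{equation}
\end{theorem}

\begin{proof}
Define $D_t=w_t(f(\hat y_t)-\theta)$ and $\bar D=N^{-1}\sum_tD_t$, so that $\hat\theta-\theta=\bar D/\hat\lambda$. By Theorem~\ref{Thm:Identity}, $D_t$ has mean zero given the earlier shots, whatever the value of $\lambda^{(t)}$.

We use the Azuma--Hoeffding inequality. It states that if each of $N$ martingale differences lies in an interval of length $\ell$ determined by the past, then their average exceeds $\alpha$ with probability at most $\exp(-2N\alpha^2/\ell^2)$. Since $|D_t|\le2$,
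\[
\Pr(|\bar D|\ge\alpha)\le2\exp(-N\alpha^2/8),
\]
which gives (a). The differences $\lambda^{(t)}-w_t$ lie in intervals of length two, so under the hypothesis of (b),
\[
\Pr(\hat\lambda\le\lambda-\alpha/2)\le\exp(-N\alpha^2/8).
\]
Take $\alpha=2\epsilon\lambda/(2+\epsilon)$. By~\eqref{Eq:Samples} the two probabilities sum to at most $3\delta/4$. Outside these events, $|\hat\theta-\theta|\le\alpha/(\lambda-\alpha/2)=\epsilon$.
\end{proof}

Part (a) is an error bar that can be computed from the data alone. Part (b) has the form of~\eqref{Eq:TREX}, but holds for every bounded $f$ and counts all shots. By~\eqref{Eq:Lambda}, $\lambda$ is at least the smallest factor of a weight-$n$ Pauli operator on the $2n$ qubits. To estimate $M$ functions at once, replace $\delta$ by $\delta/M$.

A ratio estimator is in general biased for finite $N$. Because the weights are signs, a stopping rule removes this bias.

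\begin{theorem}
Suppose that $\lambda^{(t)}\ge\lambda>0$ for all $t$. Fix an integer $K\ge1$ and stop at the first time $T$ at which $\sum_{t\le T}w_t=K$. Then
\[
\E[T]\le K/\lambda,\qquad \E[\hat\theta]=\theta,\qquad \mathrm{Var}(\hat\theta)\le\frac{4}{K\lambda}.
\]
\end{theorem}

\begin{proof}
The partial sums of the signs cannot pass $K$ without hitting it. For $T_N=\min(T,N)$, optional stopping gives $\lambda\E[T_N]\le\E\sum_{t\le T_N}w_t\le K$. Letting $N$ grow proves the first claim. The martingale $\sum_{t\le T_N}D_t$ has mean zero and second moment at most $4\E[T]$. It therefore converges in mean square, and its limit is $K(\hat\theta-\theta)$.
\end{proof}

\subsection{Number of circuit instances}

Suppose that the detector is stationary and that each of $k$ random instances $(s,q,z)$ is run $R$ times. The per-instance averages of $D_t$ and $w_t$ are independent across instances, and have the same means and ranges as single shots. Theorem~\ref{Thm:Samples} thus holds with $k$ in place of $N$, for any $R$. Unlike the instance bound in~\cite{TREX}, it has no term in $n$ or in the off-diagonal part of the noise.

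Repetitions help when the noise is weak. Let the detector be classical with $A_{v,v}\ge1-\eta$ for all $v$. For a fixed instance, $D_t$ equals the mean-zero variable $f(y)-\theta$ except with probability $\eta$. Its conditional mean is therefore at most $4\eta$ in magnitude, and the law of total variance gives
\[
\mathrm{Var}(\bar D)\le\frac{16\eta^2}{k}+\frac{4}{kR}.
\]
The two terms balance at $R=1/(4\eta^2)$.

\subsection{Lower bounds}

We now compare with protocols that know the noise exactly. In each shot, a \emph{local protocol} receives a copy of $\rho$ and $m$ idle qubits. It permutes the $n+m$ qubits, applies arbitrary single-qubit unitaries, and measures. Its choices may be random and may depend on earlier shots, and its post-processing is unrestricted. Protocol 1 is local with $m=n$. TREX and the methods that invert $A$ in post-processing are local with $m=0$.

\begin{lemma}\label{Lemma:Simulate}
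Let $\rho$ be diagonal. Suppose that the detector adds to the ideal outcome an independent error $e$ whose distribution is invariant under permutations. Then a local protocol with $N$ shots can be simulated from $N$ independent samples of $(y,0)+e$, with $y$ drawn from $p$.
\end{lemma}

\begin{proof}
A single-qubit unitary $V$ followed by measurement flips a basis state with probability $|\bra{1}V\ket{0}|^2=|\bra{0}V\ket{1}|^2$. If the protocol chooses permutation $\pi$, its outcome is thus $\pi(y,0)+g+e$, where $g$ is independent noise of known distribution. This has the same distribution as $\pi((y,0)+e)+g$.
\end{proof}

The first bound shows that~\eqref{Eq:Samples} is tight up to a constant.

\begin{theorem}\label{Thm:Tight}
Let each bit be flipped independently with probability $r<1/2$, so that $\lambda=(1-2r)^n$. For any $m$ and any $\epsilon,\delta<1/4$, a local protocol that estimates $\langle Z^{\otimes n}\rangle$ to error $\epsilon$ with probability $1-\delta$ for all states needs
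\[
N\ge\frac{3\log(1/(4\delta))}{32\,\lambda^2\epsilon^2}.
\]
\end{theorem}

\begin{proof}
The protocol distinguishes the states $2^{-n}(I\pm2\epsilon Z^{\otimes n})$. In Lemma~\ref{Lemma:Simulate}, the idle bits are independent of the rest of the sample, and the data bits have distribution $2^{-n}(1\pm\beta(-1)^{|x|})$ with $\beta=2\epsilon\lambda\le1/2$. The relative entropy per sample is
\[
H=\beta\log\frac{1+\beta}{1-\beta}\le\frac{2\beta^2}{1-\beta^2}\le\frac{32}{3}\lambda^2\epsilon^2.
\]
By the Bretagnolle--Huber inequality~\cite{Tsybakov}, the two error probabilities of any test sum to at least $\frac12e^{-NH}$. Hence $2\delta\ge\frac12e^{-NH}$.
\end{proof}

The second bound concerns a detector that makes at most two errors per shot. With probability $1/5$ it does nothing. Otherwise it picks two of the $n+m$ positions independently and uniformly, and flips each in turn. Its Pauli factors are
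\[
\lambda_c=\frac15+\frac45\Big(1-\frac{2|c|}{n+m}\Big)^2\ge\frac15 .
\]
Every Pauli operator is therefore cheap to mitigate. For $m=n$ we have $\lambda=1/5$, and Protocol 1 handles every bounded $f$ with a number of shots that does not depend on $n$.

\begin{theorem}\label{Thm:Separation}
Let $n\ge40$ and $L=\lfloor n/10\rfloor$. There is a function $f:\Z_2^n\to\{\pm1\}$ such that, for this detector, a local protocol that estimates $\theta$ to error $1/2$ with probability $2/3$ for all states needs
\[
N\ge\frac1{12}\Big[(3/4)^L+\frac{m}{n+m}\Big]^{-1}.
\]
\end{theorem}

\begin{proof}
Let $\mu_0$ be the error distribution for $m=0$. Let $\one_0$ be the point mass at zero, $\nu$ the uniform distribution on strings of weight one, and $*$ convolution on $\Z_2^n$. Then
\[
\mu_0=\tfrac15\one_0+\tfrac45\,\nu*\nu
=\tfrac45\big(\nu+\tfrac{\mathrm i}2\one_0\big)*\big(\nu-\tfrac{\mathrm i}2\one_0\big).
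\]
Its Pauli factors are nonzero, so it has a convolution inverse. We first bound $\Gamma=\|\mu_0^{-1}\|_1$ from below.

Define $\phi(x)=\phi_{|x|}$ by $\phi_0=1$, $\phi_j=0$ for $j<0$ and $j>L$, and
\begin{equation}\label{Eq:Recurrence}
\Big(1-\frac jn\Big)\phi_{j+1}+\frac jn\,\phi_{j-1}=\frac{\mathrm i}2\,\phi_j,\qquad 0\le j<L.
\end{equation}
We have $|\phi_j|\le(3/4)^j$ by induction, since $j/n\le1/10$ gives
\[
|\phi_{j+1}|\le\frac{10}9\Big(\frac12+\frac1{10}\cdot\frac43\Big)\Big(\frac34\Big)^j=\frac{19}{27}\Big(\frac34\Big)^j .
\]
The left side of~\eqref{Eq:Recurrence} is the value of $\nu*\phi$ at weight $j$. Hence $(\nu-\frac{\mathrm i}2\one_0)*\phi$ vanishes except at weights $L$ and $L+1$. There it equals $\frac Ln\phi_{L-1}-\frac{\mathrm i}2\phi_L$ and $\frac{L+1}n\phi_L$, both at most $(3/4)^L$ in magnitude. It follows that $\|\mu_0*\phi\|_\infty\le\frac45\cdot\frac32(3/4)^L$. Therefore
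\[
1=(\mu_0^{-1}*\mu_0*\phi)(0)\le\tfrac65\,\Gamma\,(3/4)^L .
\]

Next we build two states that are hard to tell apart. The function $h=\mu_0^{-1}-\one_0$ sums to zero and satisfies $\|\mu_0*h\|_1\le2$. Since $L\ge4$,
\[
\|h\|_1\ge\tfrac56(4/3)^L-1\ge\tfrac12(4/3)^L .
\]
Let $h_\pm$ be its positive and negative parts, and let $p_\pm=2h_\pm/\|h\|_1$. These are probability distributions with disjoint supports. Choose $f$ equal to $\pm1$ on the support of $p_\pm$, so that $\theta=\pm1$. The total variation distance between $\mu_0*p_+$ and $\mu_0*p_-$ is $\|\mu_0*h\|_1/\|h\|_1\le4(3/4)^L$.

Finally, take any $m$. Whenever the detector picks an idle position, replace it by a fresh uniform data position. This changes the error with probability at most $2m/(n+m)$, and results in noise $\mu_0$ on the data and none on the idle qubits. By the triangle inequality, the samples of Lemma~\ref{Lemma:Simulate} under $p_+$ and $p_-$ are at distance at most $4(3/4)^L+4m/(n+m)$. A successful protocol needs $N$ times this distance to be at least $1/3$.
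\end{proof}

With $m=0$ the cost is $2^{\Omega(n)}$, so no post-processing of the circuits of~\cite{TREX} can achieve~\eqref{Eq:Samples}. With $m=o(n)$ the cost is still unbounded, so the number of idle qubits in Protocol 1 has the optimal order. Moving the data is needed as well. If the two registers suffer independent copies of $\mu_0$, a protocol that leaves the data in the first register learns nothing from the second, and needs $2^{\Omega(n)}$ shots. On that same device Protocol 1 has $\lambda\ge1/25$. The underlying phenomenon, a measure whose Fourier transform is bounded below but whose inverse is large, is known in harmonic analysis as the invisible spectrum~\cite{Nikolski}.

\subsection{Example transition matrices}

Suppose first that the qubits are misread independently. Let $r_i'$ and $r_i''$ be the error rates in pair $i$, each averaged over the two input values. Then~\eqref{Eq:Lambda} gives
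\[
\lambda=\prod_i(1-r_i'-r_i'').
\]
For a common symmetric rate $r$, the overhead $\lambda^{-2}=(1-2r)^{-2n}$ equals the overhead $\Gamma^2$ of inverting the known matrix on $n$ qubits.

For correlated noise, let each flip pattern $e$ occur a Poisson number of times with mean $\gamma_e$. Patterns may have any weight and shape. Assume that each lies within one register and that the total rate per register is $\gamma$. Then
\[
\lambda_c=\exp\Big(-2\sum_{e:\langle c,e\rangle\text{ odd}}\gamma_e\Big).
\]
For $c=(s,\bar s)$ with uniform $s$, each nonzero pattern has odd overlap with probability one half. Jensen's inequality gives $\lambda\ge e^{-2\gamma}$. The overhead is thus at most $e^{4\gamma}$. This is the overhead that~\cite{Bravyi} obtains for a known model with patterns of weight at most two. Here neither the patterns nor their rates are learned.

For an arbitrary detector,~\eqref{Eq:Lambda} implies $\lambda\ge2\mu(0)-1$. The examples above show that the method continues to work when $\mu(0)$ is far below one half.

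\subsection{State preparation}

Protocol 1 targets the state $\rho$ that was actually prepared, and relies on the idle qubits being zero. If they start in a random string $b_0$, the proof of Theorem~\ref{Thm:Identity} shows that the estimate converges to
\[
\E\big[(-1)^{|b_0|}f(y+b_0)\big]\big/\E\big[(-1)^{|b_0|}\big].
\]
For parities this is the over-correction also seen with TREX~\cite{Haupt}. It cannot be avoided with two-level systems and single-qubit gates, which do not separate preparation errors from readout errors~\cite{Levels}.

It can be avoided by storing each pair in one four-level system, with $b_i=0$ labeling the two computational levels. All gates of AcquireShot are then single-site gates. The condition $b_0=0$ only says that there is no leakage, and holds however badly the qubits were initialized.

With one more level we can also remove the effect of preparation errors on the circuit itself, by turning them into erasures in the spirit of~\cite{Erasure}. Let each site have $d\ge5$ levels. Levels $0$ and $1$ hold the qubit, level $2$ is a flag, and the other $d-3$ levels are spare. The detector is an arbitrary measurement with outcomes in $\{0,\dots,d-1\}^n$. The initial state $\tau$ is an arbitrary state of the qubit subspace. We assume that the circuit acts as a unitary $\tilde U$ on the span of $\{0,1,2\}^n$ and restricts to the intended unitary $U$ on the qubit subspace. Its action on flagged states may be unknown.

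\medskip\noindent\textbf{Protocol AcquireShot with spare levels}
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Exchange levels $1$ and $2$ on every site and run the circuit.
\item On each site, apply an independent random sign to every level, and then a uniform permutation of the levels.
\item Measure, and undo the permutations on the outcome to obtain $x$.
\item Give site $i$ the weight $1$, $0$, or $-2/(d-3)$ according to whether $x_i$ is a qubit, flag, or spare level. Let $w$ be the product of the weights.
\item Set $\hat y_i=x_i$ if $x_i\in\{0,1\}$, and otherwise draw $\hat y_i$ uniformly from $\{0,1\}$.
\end{enumerate}

\begin{theorem}
Let $F$ be the random set of misread sites and $\kappa=\E\big[(1-d)^{-|F|}\big]$. Then $\kappa$ depends only on the detector, and
\[
\E\big[w\,\one(\hat y=u)\big]=\kappa\,\bra{0}\tau\ket{0}\,\big|\bra{u}U\ket{0}\big|^2 .
\]
Theorem~\ref{Thm:Samples} therefore holds for the ideal state $U\ket{0}$, with $\lambda=\kappa\bra{0}\tau\ket{0}$.
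\end{theorem}

\begin{proof}
The random signs dephase the state, so we may speak of its true levels $y$. After averaging over the permutations, the probability of reading $x$ given $y$ is unchanged when the same permutation is applied to $x_i$ and $y_i$. It thus depends only on $F=\{i:x_i\ne y_i\}$. Consequently $F$ is independent of $y$, and given $F$ and $y$, the outcomes on $F$ are independent and uniform over the $d-1$ wrong levels.

For $j\in\{0,1\}$ define
\[
\psi_j(l)=\one(l=j)-\frac{\one(l\text{ is spare})}{d-3}.
\]
Given $x$, the mean of $w\,\one(\hat y=u)$ is $\prod_i\psi_{u_i}(x_i)$. Each $\psi_j$ sums to zero over the levels, so its average over $l\ne y_i$ is $\psi_j(y_i)/(1-d)$. Since the spare levels are empty,
\[
\E\big[w\,\one(\hat y=u)\big]=\kappa\,\E\prod_i\psi_{u_i}(y_i)=\kappa\Pr(y=u).
\]
The vector $\tilde U^\dagger\ket{u}=U^\dagger\ket{u}$ lies in the qubit subspace. After the exchange in step 1, the part of the initial state within that subspace is $\bra{0}\tau\ket{0}\cdot\ket{0}\bra{0}$. This gives the stated value of $\Pr(y=u)$. The proof of Theorem~\ref{Thm:Samples} uses only~\eqref{Eq:Identity} and $|w|\le1$, which holds for $d\ge5$.
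\end{proof}

\subsection{Practical considerations}

The exchange in AcquireShot can be done by swap gates, by transporting atoms or ions, or by choosing the layout of the circuit at random when it is compiled. Our results assume that the state does not depend on this choice. Noise that acts after the twirl, independently of $(s,q,z)$, is part of the detector and is mitigated. Other imperfections are not. If for every choice the state reaching the detector is within trace distance $\Delta$ of the intended one, the conditional mean of $D_t$ is at most $4\Delta$ in magnitude. The bound of Theorem~\ref{Thm:Samples}(a) then increases by $4\Delta/|\hat\lambda|$.

The string $\hat y$ is available as soon as the qubits are read, so it can drive feedforward. Consider a fixed schedule of measurement rounds in which the measured qubits are discarded, and in which the detector acts only on those qubits and its own memory. The calculation in Theorem~\ref{Thm:Identity} is linear in $A_{x,v}$ and in $p(y)$. We may replace $A_{x,v}$ by the corresponding map on the memory, and $p(y)$ by the unnormalized state $\bra{y}\rho\ket{y}$ of the remaining qubits. Each round then acts, in the signed average, as the ideal measurement together with a map on the memory that does not depend on the outcome. By induction, weighting a shot by the product of its signs reproduces the ideal dynamic circuit up to one scalar. This covers errors correlated across rounds without the table used in~\cite{PROM}.

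\section{Conclusions}

Random placement of one idle qubit per measured qubit reduces arbitrary readout noise to a single factor, which the same shots measure. This extends the model-free guarantee of~\cite{TREX} from Pauli operators to all bounded functions, without calibration and in the presence of drift. The number of shots is optimal for independent errors, and can be exponentially smaller than that of matrix inversion for correlated ones. For a single Pauli operator under independent noise the gain is only a constant factor, and Theorem~\ref{Thm:Tight} shows that no local protocol can gain more. The price is a doubled register or spare levels, together with accurate twirling gates. All results here are analytical, and the effect of imperfect swaps on real devices remains to be tested.

\end{document}
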